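\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Low}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Gibbs measures and order by disorder]{Gibbs measures on $\Z^n$ at zero temperature, and order by disorder in frustrated magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\subsection{Statement of results}
Attach to every site $i\in\Z^n$ a variable $x_i$ in a manifold $X$ of dimension $d$, and consider the formal energy
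$$H(x)=\sum_{i\in\Z^n}L(\sigma^ix),\qquad(\sigma^ix)_j=x_{i+j},$$
where $L$ depends on finitely many variables. We have two families in view. The first consists of the classical \emph{Heisenberg models}: $X$ is the unit sphere of $\R^N$, $N\geq2$, and
\begin{equation}\label{heis}
L(x)=\frac12\sum_jJ_j\,x_0\cdot x_j-b\cdot x_0 .
\end{equation}
The couplings $J_j=J_{-j}$ have arbitrary signs, $J_0=0$, and the set $\{j:J_j\neq0\}$ is finite and generates $\Z^n$. The field $b\in\R^N$ is arbitrary if $N\geq3$, and zero if $N=2$. The second family consists of the \emph{Frenkel--Kontorova lattices}: $X=\R$ and
\begin{equation}\label{fk}
L(x)=\frac12\sum_{k=1}^n(x_{e_k}-x_0-\omega_k)^2-V(x_0),
\end{equation}
with $\omega\in\R^n$, and $V$ of period $1$ and of class $C^3$.

Such a system may have many ground states that no symmetry relates. We ask which of them are seen by the translation invariant Gibbs measures $\mu_\beta$ as $\beta\to+\infty$. For Frenkel--Kontorova chains, Anantharaman \cite{An} showed under three assumptions that the limit points maximize the entropy minus half the sum of the nonnegative Lyapunov exponents. This sum is the logarithm of the determinant of the Hessian, per site. On $\Z^n$, selection by this determinant is what physicists call thermal \emph{order by disorder} \cite{VBCC,He89}. We prove it for both families.

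\begin{theo}\label{main}
Consider any Heisenberg model \eqref{heis}, or any Frenkel--Kontorova lattice \eqref{fk} with $n\geq2$. As $\beta\to+\infty$, the pressure satisfies
\begin{equation}\label{press}
p(\beta)=-\beta A_0+\frac d2\log\frac{2\pi}{\beta}+\max_{\mu\ \mathrm{minimizing}}\Big(h(\mu)-\frac12D(\mu)\Big)+o(1).
\end{equation}
Every limit point of $(\mu_\beta)$ is a minimizing measure which achieves this maximum.

For Heisenberg models all minimizing measures have zero entropy, so that the limit points minimize $D$.
\end{theo}

A minimizing measure is an invariant probability measure with the least mean energy $A_0$. Its Kolmogorov--Sinai entropy is $h(\mu)$, and $D(\mu)$ is the mean of $\log\det H''$ per site; see paragraph 1.2. Nothing is assumed about the ground states. They may be aperiodic, they may form families of infinite dimension, and their Hessians need not have a spectral gap.

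The variational problem can often be solved. For a Heisenberg model, put
\begin{equation}\label{symbol}
\hat J(k)=\sum_jJ_j\cos(k\cdot j),\quad\lambda=\min\big(\min\hat J,\ \hat J(0)-|b|\big),\quad\hat M=\hat J-\lambda\geq0,
\end{equation}
and let $dk$ be the uniform probability measure on $(\R/2\pi\Z)^n$. A configuration is \emph{collinear} if $x_i=\pm x_0$ for all $i$. The rule that fluctuations favour collinear states goes back to Shender \cite{Sh} and Henley \cite{He87,He89}. For thermal fluctuations in the models \eqref{heis}, it has no exception.

\begin{theo}\label{collinear}
Suppose that some minimizing measure of a Heisenberg model is carried by collinear configurations. Then so is every limit point of $(\mu_\beta)$; that is,
$$\int(x_0\cdot x_j)^2\,d\mu_\beta\longrightarrow1\qquad\text{for all }j\in\Z^n .$$
Moreover $p(\beta)=-\beta A_0+\frac{N-1}2\int\log\frac{2\pi}{\beta\hat M(k)}\,dk+o(1)$.
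\end{theo}

If $b=0$, the assumption holds whenever $\hat J$ reaches its minimum at a point $k$ with $4k\in2\pi\Z^n$: take $x_i=\sqrt2\cos(k\cdot i+\pi/4)\,x_0$. This includes the face-centred cubic antiferromagnet, and the $J_1$--$J_2$ model on the square lattice for $0<|J_1|\leq2J_2$, whatever the number $N$ of components.

As an example in which collinear ground states are in general absent, take the triangular antiferromagnet in a field. Here $n=2$, $N=3$, $0<|b|<9$, and the nonzero couplings are $J_j=1$ for $j=\pm e_1,\pm e_2,\pm(e_1-e_2)$. A ground state takes constant values $y_1,y_2,y_3$ on three sublattices, subject only to $y_1+y_2+y_3=b/3$. We obtain the sequence of states predicted by Kawamura and Miyashita \cite{Ka,KM}.

\begin{theo}\label{triangular}
For the triangular antiferromagnet, $\mu_\beta$ converges as $\beta\to+\infty$. The limit is the uniform measure on the orbit, under translations and rotations about $b$, of the coplanar ground state with

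-- $y_1=-b/|b|$, if $|b|<3$ (the Y state);

-- $y_1=-b/|b|$ and $y_2=y_3=b/|b|$, if $|b|=3$ (the up-up-down state);

-- $y_2=y_3$, if $|b|>3$ (the V state).
\end{theo}

\subsection{More details}
Theorem \ref{main} comes from a general statement, which covers two cases.

{\bf (C)} $X$ is a smooth compact Riemannian manifold without boundary, $L$ is any $C^3$ function of finitely many variables, and $W=X^{\Z^n}$.

{\bf (FK)} $L$ is given by \eqref{fk}, and $W=\R^{\Z^n}/\Z$, where $\Z$ adds the same integer to all the variables.

\medskip
{\bf Minimizing measures.} The letter $\La$ denotes a cube in $\Z^n$. The space $W_\La$ is $X^\La$ or $\R^\La/\Z$, with the product volume and the uniform distance. In case (C), $H_\La$ is the sum of the terms $L\circ\sigma^i$ whose variables all lie in $\La$. In case (FK), it is the sum of the elastic terms over the edges of $\La$ and of the terms $-V$ over its sites. We put
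$$E_\La=H_\La-\min H_\La\geq0 .$$
All measures on $W$ are shift invariant probability measures with $A(\mu)=\int L\,d\mu$ finite. Convergence means weak convergence of the marginals $\mu_\La$ on each $W_\La$. We call $\mu$ \emph{minimizing} if $A(\mu)=A_0:=\inf A$.

\medskip
{\bf Gibbs measures.} Let $S(\mu_\La)=-\int\rho\log\rho$ if $\mu_\La$ has a density $\rho$, and $S(\mu_\La)=-\infty$ otherwise. Define
$$s(\mu)=\limsup_{|\La|\to\infty}\frac{S(\mu_\La)}{|\La|},\qquad p(\beta)=\sup_\mu\big(s(\mu)-\beta A(\mu)\big).$$
In case (C), $p(\beta)=\lim|\La|^{-1}\log\int e^{-\beta H_\La}$, and the maximizers are exactly the invariant measures that satisfy the Dobrushin--Lanford--Ruelle equations \cite[Chapter 15]{Ge}. In case (FK) we take the variational property as the definition of a Gibbs measure. For Theorems \ref{main} and \ref{collinear} we only use that
\begin{equation}\label{almost}
s(\mu_\beta)-\beta A(\mu_\beta)=p(\beta)+o(1).
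\end{equation}

{\bf The determinant.} For $v=(v_i)$ with $v_i\in T_{x_i}X$, write $\exp_xv=(\exp_{x_i}v_i)$. The Hessian $H''_\La(x)$ is the second derivative of $v\mapsto H_\La(\exp_xv)$ at $0$. In the same way, $H''(x)$ is a self-adjoint operator of finite range on the Hilbert sum of the $T_{x_i}X$, $i\in\Z^n$. We fix a bound $K\geq1$ for the norms of all these operators. The \emph{density of states} of $\mu$ is the measure $\NN_\mu$, of mass $d$ on $[-K,K]$, given by
$$\int f\,d\NN_\mu=\int\tr\big[f(H''(x))\big]_{00}\,d\mu(x).$$
If $\mu$ is minimizing, $\NN_\mu$ is carried by $[0,K]$ (Proposition \ref{lower}), and we set
$$D(\mu)=\int\log t\;d\NN_\mu(t).$$

{\bf The hypothesis.} It asks that configurations of low energy have few soft modes.

\smallskip
{\bf (H)} There are $a\geq1$, $\kappa_*\in(0,1)$ and a nondecreasing function $\varphi\geq0$ with $\int_0^{\kappa_*}\varphi(t)\,dt/t<\infty$, with the following property. For each $\kappa\in(0,\kappa_*]$, if $\La$ is large enough and $E_\La(x)\leq\kappa^a|\La|$, then $H_\La''(x)$ has at most $\varphi(\kappa)|\La|$ eigenvalues in $(-\infty,\kappa)$.

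\begin{theo}\label{general}
Assume {\rm(H)}. Then \eqref{press} holds, and the maximum is finite and attained. If $(\mu_\beta)$ satisfies \eqref{almost}, every sequence $\beta_k\to+\infty$ has a subsequence along which $\mu_\beta$ converges, and the limit is a minimizing measure which achieves the maximum. Moreover $\beta(A(\mu_\beta)-A_0)\to d/2$.
\end{theo}

We check (H) for quadratic energies that reach the lower bound of Luttinger and Tisza \cite{LT}. By \emph{boundary terms} we mean a constant plus a function of size $O(|\partial\La|)$ of the variables within a bounded distance of $\partial\La$.

\begin{prop}\label{quadratic}
In case {\rm(C)}, let $X$ be a submanifold of $\R^N$ with the induced metric, and let $m\in\R^N$. Let $M\geq0$ be a symmetric convolution operator of finite range on $\ell^2(\Z^n,\R^N)$, whose matrix symbol has a determinant that is not identically zero. Let $M_\La$ be its compression to $\La$. Suppose that $H_\La(x)=\frac12\langle x-m,M_\La(x-m)\rangle$ up to boundary terms, and that $M(x-m)=0$ has a solution in $X^{\Z^n}$. Then {\rm(H)} holds, with $\varphi(\kappa)=C\kappa^\gamma$ for some $\gamma>0$.
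\end{prop}

Every model \eqref{heis} is of this form. The proposition also allows anisotropic couplings, and several spins per cell.

\begin{prop}\label{scalar}
In case {\rm(FK)} with $n\geq2$, {\rm(H)} holds with $\varphi(\kappa)=C|\log\kappa|^{-n}$.
\end{prop}

\begin{rem}
Some hypothesis is needed. If $L$ is a function of $x_0$ alone with a quartic minimum, even the coefficient of $\log\beta$ in \eqref{press} is wrong. If it has several nondegenerate minima, the limit is a Bernoulli measure, so the entropy term cannot be dropped either.
\end{rem}

\begin{rem}
The results have three limitations. First, $|\log\kappa|^{-n}$ is not admissible in (H) for $n=1$, so we do not remove the assumptions of \cite{An} for chains. Second, the condition on the symbol excludes flat bands, as on the kagome and pyrochlore lattices, where a different behaviour is predicted \cite{MC}. Third, we describe the limit $\beta\to+\infty$, and do not prove long-range order at a fixed temperature. When the maximizer is not unique up to symmetry we do not claim convergence; for examples where it fails, see \cite{ER,CH}.
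\end{rem}

We end this introduction with the relation to earlier work.

\medskip
{\bf Laplace's method in large dimension.} Expansions uniform in the volume are known for a single nondegenerate well \cite{HS} and for the $O(N)$ ferromagnet (see \cite{GO} and its references). The proof in \cite{An} applies Laplace's method to blocks of fixed length, whose boundaries have two points. On $\Z^n$ the boundary of a block carries a term of order $\log\beta$ per site, and we use no such blocks for the integral. Instead we cover the configurations of low energy by smaller and smaller balls. At each step only the soft modes cost entropy, and (H) makes the costs summable. This is in the spirit of Yomdin's bounds on local entropy \cite{Yo}. Proposition \ref{scalar} improves, at the bottom of the spectrum, the modulus $|\log\kappa|^{-1}$ of Craig and Simon \cite{CS}.

\medskip
{\bf Order by disorder.} The closest rigorous results are those of Biskup, Chayes and Kivelson \cite{BCK} on the planar $J_1$--$J_2$ model, and of Biskup, Chayes and Nussinov \cite{BCN} on the $120^\circ$ model. They use reflection positivity, and for those models they prove more than we do, namely ordering at positive temperature. Our results need no reflection positivity and no description of the ground states.

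For general couplings, the preference for collinear states has been argued within the harmonic approximation \cite{He87,He89,LH}. Formula \eqref{gram} below, which expresses $D$ through the Gram matrix of the spins, is due to Henley and to Larson and Henley \cite{He87,LH}. For periodic states it turns Proposition \ref{jensen} into Oppenheim's inequality for Hadamard products. The deformation used in Proposition \ref{rank} is the standard one for extreme correlation matrices \cite{LiT}.

\section{Proof of the results}

Constants $C$ depend only on the model. We start with facts that do not use (H).

\begin{lem}\label{basic}
(a) The sets $\{A\leq c\}$ are compact, and $|\La|^{-1}\int E_\La\,d\mu\to A(\mu)-A_0$ for every $\mu$.

(b) $s(\mu)\leq A(\mu)+C$.

(c) For $f$ continuous, $|\La|^{-1}\int\tr f(H''_\La)\,d\mu\to\int f\,d\NN_\mu$, and this limit is continuous in $\mu$.
\end{lem}

\begin{proof}
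(a) The function $A$ is lower semicontinuous. In case (FK) it controls the second moments of the increments, which gives tightness. Since $\int H_\La\,d\mu=|\La|A(\mu)+o(|\La|)$, it remains to show that $\liminf|\La|^{-1}\min H_\La\geq A_0$. Extend a minimizer of $H_\La$ to $\Z^n$, and average the Dirac masses at its translates by the sites of $\La$. In a fixed window, all but a vanishing fraction of these translates see only sites of $\La$. The averages are therefore tight, and their limit points are invariant. Along a subsequence realizing the lower limit, a limit point has mean energy at most that lower limit.

(b) Jensen's inequality gives $S(\mu_\La)\leq\int H_\La\,d\mu+\log\int e^{-H_\La}$, and $\int e^{-H_\La}\leq C^{|\La|}$. For the last bound in case (FK), keep only the edges of a spanning tree.

(c) For polynomials this follows from the finite range. The general case follows by uniform approximation on $[-K,K]$.
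\end{proof}

For $x\in W_\La$, put $E^x(v)=E_\La(\exp_xv)$. We write $\|v\|$ for the Euclidean norm, and $\|v\|_\infty=\max|v_i|$. Fix a small $r_0>0$. On $\{\|v\|_\infty\leq2r_0\}$, the map $\exp_x$ is injective and $2$-Lipschitz for the uniform distance, with Jacobian $e^{O(\|v\|_\infty|\La|)}$. On the same set, the second and third partial derivatives of $E^x$ are bounded, and vanish unless the sites involved are at bounded distance. For $\|v\|_\infty\leq r_0$ this gives
\begin{gather}
\|\nabla E^x(v)-\nabla E^x(0)-H_\La''(x)v\|\leq C\|v\|_\infty^2|\La|^{1/2},\label{T1}\\
\|\nabla E^x(v)-\nabla E^x(0)\|_\infty+\|\nabla^2E^x(v)-H''_\La(x)\|\leq C\|v\|_\infty,\label{T2}\\
\|\nabla E^x(v)\|^2\leq CE^x(v).\label{T3}
\end{gather}
The last inequality expresses that $E^x(v-t\nabla E^x(v))\geq0$ for a small constant $t$. In case (C) this step stays in $\{\|v\|_\infty\leq2r_0\}$, because the first derivatives are bounded. In case (FK) the bounds on the second derivatives are global.

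\subsection{Proof of the variational principle}
We begin with the lower bound, which holds without (H). Put
$$\tilde p(\beta)=p(\beta)+\beta A_0-\frac d2\log\frac{2\pi}\beta .$$

\begin{prop}\label{lower}
If $\mu$ is minimizing, then $\NN_\mu$ is carried by $[0,K]$, and
$$\liminf_{\beta\to+\infty}\tilde p(\beta)\geq h(\mu)-\tfrac12D(\mu).$$
\end{prop}

\begin{proof}
Draw $x$ with law $\mu$. Given $x$, let $\xi_i\in T_{x_i}X$ be independent standard Gaussian vectors conditioned on $|\xi_i|\leq\rho$. Their covariance is $c_\rho I$ with $0<c_\rho\leq1$, and their entropy $s_\rho$ tends to $\frac d2\log2\pi e$ as $\rho\to\infty$. For a real polynomial $q$, put
$$T=q(H''(x)),\qquad v=\beta^{-1/2}T\xi,\qquad y=\exp_xv,$$
and let $\nu$ be the law of $y$. Since $T$ has finite range, $\|v\|_\infty=O(\beta^{-1/2})$. Expand $L(y)$ to second order. The linear term is centred. By invariance, the quadratic term has the same mean as $\frac12v_0\cdot(H''(x)v)_0$. Hence
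\begin{equation}\label{energy}
A(\nu)=A_0+\frac{c_\rho}{2\beta}\int t\,q(t)^2\,d\NN_\mu(t)+O(\beta^{-3/2}).
\end{equation}
The integral is thus nonnegative for every $q$, which proves the first assertion.

Now fix $\kappa_0>0$ and take $q$ with $0<q(t)\leq\max(t,\kappa_0)^{-1/2}$ on $[-K,K]$. By \eqref{energy}, $\beta(A(\nu)-A_0)\leq\frac d2+o(1)$. We write
$$S(\nu_\La)=S(y_\La\mid x)+I(y_\La;x),$$
where $I$ is the mutual information. Conditioning also on the $\xi_i$, $i\notin\La$, decreases the first term. Then $v_\La$ is an affine function of $\xi_\La$, with linear part $\beta^{-1/2}T_\La$, where $T_\La$ is the compression of $T$. Jensen's inequality in an eigenbasis of $T_\La$ gives $\log\det T_\La\geq\tr(\log T)_\La$. Therefore, uniformly in $\La$,
$$|\La|^{-1}S(y_\La\mid x)\geq s_\rho-\frac d2\log\beta+\int\log q\;d\NN_\mu-o(1).$$

For the second term, let $\QQ$ be a finite partition of $W$, depending on finitely many sites, with $\mu$-null boundaries. Write $\Ent$ for the Shannon entropy. The information $I(y_\La;x)$ is at least that between the $\QQ$-names of $y$ and of $x$ over the interior of $\La$. So
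$$\liminf_{|\La|\to\infty}|\La|^{-1}I(y_\La;x)\geq h(\mu,\QQ)-\Ent\big(\QQ(x)\mid\QQ(y)\big).$$
The last term tends to $0$ as $\beta\to+\infty$, because the probability that $\QQ(x)\neq\QQ(y)$ does. We have shown that
$$\liminf\tilde p(\beta)\geq s_\rho-\frac d2\log2\pi e+\int\log q\;d\NN_\mu+h(\mu,\QQ).$$
An increasing sequence of such partitions generates the Borel sets, so $\sup_\QQ h(\mu,\QQ)=h(\mu)$. To conclude, let $\rho\to\infty$, let $q$ tend uniformly to $\max(t,\kappa_0)^{-1/2}$, and let $\kappa_0\to0$.
\end{proof}

For the upper bound we assume (H).

\medskip
{\bf Notation.} Put $\alpha=1/(4a)$ and $\Phi(\kappa)=\int_0^\kappa\varphi(t)\,dt/t$. Since $\varphi$ is nondecreasing,
\begin{equation}\label{dini}
\varphi(\kappa)|\log\kappa|\leq2\Phi(\sqrt\kappa)\longrightarrow0\qquad(\kappa\to0).
\end{equation}
The set of configurations of low energy is
$$\Low=\{x\in W_\La:\ E_\La(x)\leq\beta^{-3/4}|\La|\}.$$
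The cube $\La$ is always taken large enough in terms of $\beta$ and of the other parameters; each statement uses (H) for finitely many values of $\kappa$. The symbol $o(1)$ denotes a quantity independent of $\La$ and of the configurations, which tends to $0$ as $\beta\to+\infty$.

\begin{lem}\label{cover}
There is a function $\eta(\eps)$, tending to $0$ with $\eps$, with the following property. For $\eps$ small and $\beta$ large, every subset of $\Low$ of diameter at most $\eps$ is covered by at most $e^{(\eta(\eps)+o(1))|\La|}$ balls of radius $\beta^{-9/32}$ centred in $\Low$.
\end{lem}

\begin{proof}
We first make one step. Let $\beta^{-3/16}\leq\delta\leq\eps$, and let $\UU\subset\Low$ have diameter at most $\delta$. We claim that $\UU$ splits into at most
\begin{equation}\label{step}
\exp\Big(C\big(\varphi(\delta^\alpha)+\delta^{1/2}\big)|\log\delta|\,|\La|\Big)
\end{equation}
sets of diameter at most $\delta^{3/2}$.

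Fix $x\in\UU$, and write any point of $\UU$ as $\exp_xv$ with $\|v\|_\infty\leq\delta$. By \eqref{T3}, both $\nabla E^x(0)$ and $\nabla E^x(v)$ have norm at most $C\beta^{-3/8}|\La|^{1/2}\leq C\delta^2|\La|^{1/2}$. So \eqref{T1} gives
$$\|H_\La''(x)v\|\leq C\delta^2|\La|^{1/2}.$$
Let $F$ be the span of the eigenvectors of $H''_\La(x)$ with eigenvalue less than $\kappa=\delta^\alpha$. As $\kappa^a=\delta^{1/4}\geq\beta^{-3/4}$, (H) gives $\dim F\leq\varphi(\kappa)|\La|$. As $\kappa\geq\delta^{1/4}$, the distance from $v$ to $F$ is at most $C\delta^{7/4}|\La|^{1/2}$.

The ball of radius $\delta|\La|^{1/2}$ in $F$ has a $\delta^2|\La|^{1/2}$-net with at most $(3/\delta)^{\dim F}$ points. One of them, $w$, satisfies $\|v-w\|\leq C\delta^{7/4}|\La|^{1/2}$. The set
$$Z=\{i:\ |v_i-w_i|>\delta^{3/2}/4\}$$
then has at most $C\delta^{1/2}|\La|$ elements. Record the point $w$, the set $Z$, and for each $i\in Z$ the value of $v_i$ to within $\delta^{3/2}/4$. The number of possible records is bounded by \eqref{step}, and two points with the same record are at distance at most $\delta^{3/2}$. This proves the claim.

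Apply it to $\delta_j=\eps^{(3/2)^j}$, $j=0,1,\dots$, as long as $\delta_j\geq\beta^{-3/16}$, and then once more to $\delta=\beta^{-3/16}$. The final sets have diameter at most $\beta^{-9/32}$. By \eqref{dini} the last step contributes $e^{o(1)|\La|}$. For the others, put $\delta_{-1}=\eps^{2/3}$ and note that
$$\sum_{j\geq0}\varphi(\delta_j^\alpha)|\log\delta_j|\leq\frac3\alpha\sum_{j\geq0}\int_{\delta_j^\alpha}^{\delta_{j-1}^\alpha}\varphi(t)\frac{dt}t=\frac3\alpha\Phi(\eps^{2\alpha/3}).$$
Since $\sum_j\delta_j^{1/2}|\log\delta_j|\leq C\eps^{1/4}$, we may take $\eta(\eps)=C\big(\Phi(\eps^{2\alpha/3})+\eps^{1/4}\big)$.
\end{proof}

The radius $\beta^{-9/32}$ is much smaller than $\beta^{-1/4}$. On such a ball the gradient is therefore affine, up to an error much smaller than its thermal size $\beta^{-1/2}$. This is enough for Laplace's method.

\begin{lem}\label{laplace}
Let $0<\kappa_0\leq\kappa_*/2$ and $f(t)=\log\max(t,\kappa_0)$, and put
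$$\Psi(y)=-\beta E_\La(y)+\tfrac12\tr f(H_\La''(y)).$$
If $B$ is a ball of radius $\delta=\beta^{-9/32}$ centred at $x\in\Low$, then
$$\frac1{|\La|}\log\int_Be^{\Psi(y)}dy\leq\frac d2\log\frac{2\pi}\beta+\Phi(2\kappa_0)+o(1).$$
\end{lem}

\begin{proof}
For $y\in B$, the operators $H_\La''(y)$ and $H''_\La(x)$ differ by $O(\delta)$ in norm after parallel transport. So we may replace $\tr f(H''_\La(y))$ by $\tr f(H''_\La(x))$, and $dy$ by $dv$ where $y=\exp_xv$, at the price of a factor $e^{o(1)|\La|}$.

\smallskip
\emph{Sites where the force is large.} Let $Z=\{i:|\nabla_iE^x(0)|>\beta^{-1/8}\}$. By \eqref{T3}, $|Z|\leq C\beta^{-1/2}|\La|$. Write $v=(z,u)$ for the components on $Z$ and on $\La\setminus Z$. Let $g=\nabla_uE^x(v)$, and let $Q$ be the compression of $H''_\La(x)$ to $\La\setminus Z$. By \eqref{T2} and \eqref{T1},
\begin{equation}\label{force}
\|g\|_\infty\leq C\beta^{-1/8},\qquad\|g-c(z)-Qu\|^2\leq C\beta^{-9/8}|\La|,
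\end{equation}
where $c(z)$ does not depend on $u$.

\smallskip
\emph{One step of Newton's method.} Fix $\theta\in(0,\frac14)$ and let $q_0(t)=1/\max(t,\kappa_0)$. Since $2q_0-tq_0^2\geq q_0$, there is a polynomial $q$ with
$$2q(t)-tq(t)^2\geq(1-\theta)q_0(t)\qquad\text{on }[-K,K].$$
The matrix $q(Q)$ has bounded range and bounded entries. So $w=-q(Q)g$ satisfies $\|w\|_\infty=O(\beta^{-1/8})$. Taylor's formula and \eqref{T2} give
$$0\leq E^x(z,u+w)\leq E^x(v)+\langle g,w\rangle+\tfrac12\langle w,Qw\rangle+O(\beta^{-1/8})\|g\|^2 .$$
As $q_0(Q)\geq1/K$, we obtain $E^x(v)\geq\frac{1-2\theta}2\langle g,q_0(Q)g\rangle$ for large $\beta$. With the second part of \eqref{force}, this gives
\begin{equation}\label{gauss}
\beta E^x(v)\geq\frac{(1-3\theta)\beta}2\big\langle c(z)+Qu,\ q_0(Q)(c(z)+Qu)\big\rangle-o(1)|\La| .
\end{equation}

\emph{Integration.} In an orthonormal eigenbasis of $Q$, the quadratic expression in \eqref{gauss} is a sum of nonnegative terms. Put $\kappa=\delta^\alpha$, and discard the terms with eigenvalue $t<\kappa$. For $t\geq\kappa$, the integral over $\R$ in the corresponding direction is
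$$\Big(\frac{2\pi}{(1-3\theta)\beta}\Big)^{1/2}e^{-f(t)/2}\max(1,\kappa_0/t),$$
whatever the value of $z$.

By interlacing, the counting function of $Q$ is at most that of $H_\La''(x)$, and the two differ by at most $d|Z|$. Also, (H) applies to $x$ at all levels in $[\kappa,\kappa_*]$. The number $l$ of remaining variables, including $z$, is thus at most $(\varphi(\kappa)+C\beta^{-1/2})|\La|$. By \eqref{dini}, $l\log\beta=o(1)|\La|$. These variables range over a Euclidean ball of radius $\delta|\La|^{1/2}$. Its volume is at most $e^{\pi\delta^2|\La|}$, since $\int_{\R^l}e^{-\pi|\zeta|^2}d\zeta=1$.

Interlacing also gives $\sum_{t\geq\kappa}f(t)=\tr f(H''_\La(x))+o(1)|\La|$, the sum being over eigenvalues of $Q$. Finally, by (H) at the levels $2^{-j}\kappa_0>\kappa$,
$$\sum_{t\geq\kappa}\log\max(1,\kappa_0/t)\leq\log2\sum_{j\geq0}\varphi(2^{-j}\kappa_0)\,|\La|\leq\Phi(2\kappa_0)|\La| .$$
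This proves the lemma with the extra term $-\frac d2\log(1-3\theta)$, and $\theta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $(\mu_\beta)$ satisfy \eqref{almost}. By Proposition \ref{lower} and Lemma \ref{basic}(b), $(\beta-1)(A(\mu_\beta)-A_0)\leq C\log\beta$ for large $\beta$. So every sequence $\beta_k\to+\infty$ has a subsequence along which $\mu_\beta$ tends to a minimizing measure $\mu_\infty$. We work along this subsequence.

Fix $\eps$ and $\kappa_0$ small. Partition $X$ into sets of diameter at most $\eps$, whose boundaries are null for the law of $x_0$ under $\mu_\infty$. In case (C) we take finitely many sets. In case (FK) we take consecutive intervals of length $\eps$, with $1/\eps$ an integer. Products of these sets form a partition $\PP_\La$ of $W_\La$. Its cells $\UU$ have diameter at most $\eps$ and volume at most $1$.

The integral of $e^\Psi$ over $\UU\setminus\Low$ is at most $e^{(C-\beta^{1/4})|\La|}$. On $\UU\cap\Low$ we use Lemmas \ref{cover} and \ref{laplace}. For every cell, this gives
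$$\frac1{|\La|}\log\int_\UU e^\Psi\leq\frac d2\log\frac{2\pi}\beta+\eta(\eps)+\Phi(2\kappa_0)+o(1).$$
On the other hand, Jensen's inequality in each cell gives, for any $\mu$,
$$S(\mu_\La)+\int\Psi\,d\mu\leq\Ent_\mu(\PP_\La)+\sup_\UU\log\int_\UU e^\Psi .$$
Let $\PP=\PP_{\{0,1\}^n}$, seen as a partition of $W$. The join of its translates by the sites of $\La$ refines $\PP_\La$. Take $\mu=\mu_\beta$, divide by $|\La|$, and let $|\La|\to\infty$. By Lemma \ref{basic},
\begin{equation}\label{upper}
\tilde p(\beta)\leq h(\mu_\beta,\PP)-\frac12\int f\,d\NN_{\mu_\beta}+\eta(\eps)+\Phi(2\kappa_0)+o(1).
\end{equation}

For each finite join of translates of $\PP$, the entropy under $\mu_\beta$ tends to the entropy under $\mu_\infty$. Indeed the boundaries are null. In case (FK) the partition is countable, but its cells are labelled by integer vectors with bounded second moments, so the tails of the entropy are uniformly small. Since $h(\cdot,\PP)$ is the infimum of the normalized entropies over cubes, $\limsup h(\mu_\beta,\PP)\leq h(\mu_\infty,\PP)<\infty$. Thus \eqref{upper} shows that $\limsup\tilde p(\beta)$ is finite. As $f\geq\log$, it also shows that
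$$\limsup\tilde p(\beta)\leq h(\mu_\infty)-\tfrac12D(\mu_\infty)+\eta(\eps)+\Phi(2\kappa_0).$$
Let $\eps,\kappa_0\to0$ and compare with Proposition \ref{lower}. We find that $\mu_\infty$ maximizes $h-\frac12D$ among minimizing measures, and that $\tilde p(\beta)$ tends to the maximum along the subsequence. Since the original sequence was arbitrary, \eqref{press} follows.

For the last assertion, use $\mu_\beta$ as a test measure for $p(t\beta)$, where $t>0$ is fixed. By \eqref{press},
$$(t-1)\,\beta\,(A(\mu_\beta)-A_0)\geq\tfrac d2\log t+o(1).$$
It remains to let $t$ tend to $1$ from both sides.
\end{proof}

\subsection{Proof for the Frenkel--Kontorova lattice}
This case of Theorem \ref{main} follows from Theorem \ref{general} and Proposition \ref{scalar}.

\begin{proof}[Proof of Proposition \ref{scalar}]
The matrix $H''_\La(x)$ has entries $-1$ on the edges, and its diagonal entries are at most $K_1-1$, where $K_1=2n+\|V''\|_\infty+1$. For small $\kappa$, let $r$ be the largest integer with
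$$nr^{n+1}K_1^{2nr}\leq\frac1{2\kappa}.$$
Then $r$ is of order $|\log\kappa|$. Put $\ell=r^n$. Place in $\La$ cubes $\Delta$ of side $\ell$, on a grid of step $\ell+1$, so that no edge joins two of them. At most $(n/\ell)|\La|+o(|\La|)$ sites are left out. Let $Q$ be the compression of $H''_\La(x)$ to $\Delta$, and $t_\Delta$ its least eigenvalue. We call $\Delta$ \emph{stable} if $t_\Delta\geq-\kappa$.

\smallskip
\emph{Most cubes are stable.} In an unstable cube, move $x$ by $\pm\zeta\psi$, where $\psi$ is a unit eigenvector for $t_\Delta$ and the sign makes the linear term nonpositive. The energy changes by at most $-\kappa\zeta^2/2+C\zeta^3$. This is at most $-\kappa^3/C'$ when $\zeta$ is a suitable small multiple of $\kappa$. The gains in different cubes add up. So if $E_\La(x)\leq\kappa^4|\La|$, there are at most $C\kappa|\La|$ unstable cubes.

\smallskip
\emph{A stable cube has few soft modes.} By the Perron--Frobenius theorem we may take $\psi>0$. The equation $\sum_{j\sim i}\psi_j=(Q_{ii}-t_\Delta)\psi_i$ gives $\psi_j\leq K_1\psi_i$ for neighbours $i,j$ in $\Delta$. For any real function $u$ on $\Delta$,
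$$\langle\psi u,(Q-t_\Delta)\psi u\rangle=\sum_{\{i,j\}\text{ edge}}\psi_i\psi_j(u_i-u_j)^2 .$$
Divide $\Delta$ into small cubes of side $r$, and suppose that $u$ vanishes at a chosen point of each. Every site is joined to the chosen point of its small cube by a path of at most $nr$ edges inside that cube. Within a small cube, $\psi$ varies by a factor at most $K_1^{nr}$. The Cauchy--Schwarz inequality gives
$$\|\psi u\|^2\leq nr^{n+1}K_1^{2nr}\sum_{\{i,j\}\text{ edge}}\psi_i\psi_j(u_i-u_j)^2 .$$
Hence $Q\geq t_\Delta+2\kappa\geq\kappa$ on a subspace of codimension $|\Delta|/r^n$.

\smallskip
Now consider the vectors supported in the stable cubes whose restrictions belong to these subspaces. On them $H''_\La(x)\geq\kappa$. By the min-max principle, the number of eigenvalues less than $\kappa$ is at most
$$\big(r^{-n}+n/\ell+C\kappa\ell^n\big)|\La|+o(|\La|).$$
For large $\La$ this is at most $C|\log\kappa|^{-n}|\La|$. So (H) holds with $a=4$, since $\int_0^{1/2}|\log t|^{-n}dt/t<\infty$ for $n\geq2$.
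\end{proof}

\subsection{Proof for Heisenberg models}

\begin{proof}[Proof of Proposition \ref{quadratic}]
Boundary terms change $E_\La$ by $o(|\La|)$, and the Hessian by an operator of rank $o(|\La|)$. So we may work with $H_\La=\frac12\langle x-m,M_\La(x-m)\rangle$. Restricting a solution of $M(x-m)=0$ to $\La$ shows that $\min H_\La=o(|\La|)$. Let $F=M_\La(x-m)$. If $E_\La(x)\leq2\kappa^3|\La|$ and $\La$ is large, then
$$\|F\|^2\leq2\|M\|\,H_\La(x)\leq C\kappa^3|\La| .$$
With $\mathrm{II}$ the second fundamental form of $X$,
\begin{equation}\label{hess}
\langle v,H_\La''(x)v\rangle=\langle v,M_\La v\rangle+\sum_iF_i\cdot\mathrm{II}_{x_i}(v_i,v_i).
\end{equation}
There are at most $C\kappa|\La|$ sites where $|F_i|\sup|\mathrm{II}|>\kappa$. Suppose that $v$ vanishes at these sites, and is orthogonal to the eigenvectors of $M_\La$ with eigenvalue less than $2\kappa$. Then \eqref{hess} is at least $\kappa\|v\|^2$.

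It remains to count these eigenvectors. Up to rank $o(|\La|)$, $M_\La$ is the operator with periodic boundary conditions, which the Fourier transform block-diagonalizes. Let $\chi(k)$ be the determinant of the symbol. Where the symbol has an eigenvalue less than $2\kappa$, we have $0\leq\chi(k)\leq C\kappa$. The count is therefore at most $N|\La|\int_{\{\chi\leq C\kappa\}}dk+o(|\La|)$. Since $\chi$ is a nonzero trigonometric polynomial, this sublevel set has measure at most $C\kappa^\gamma$ for some $\gamma\in(0,1]$. So (H) holds with $a=3$.
\end{proof}

{\bf Ground states.} We return to \eqref{heis}. Let $M$ be the convolution with the symbol $\hat M$ of \eqref{symbol}, acting on each of the $N$ components. This symbol is not constant, and $\hat M(0)\geq|b|$. Put $m=b/\hat M(0)$ if $b\neq0$, and $m=0$ otherwise. Since $|x_i|=1$, expanding the square shows that $H_\La=\frac12\langle x-m,M_\La(x-m)\rangle$ up to boundary terms.

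We call \emph{ground states} the solutions in $W$ of $M(x-m)=0$. They exist. If $|m|=1$, take $x_i=m$. Otherwise $\hat M$ vanishes at some $k$, and we take the conical spiral
$$x_i=m+\sqrt{1-|m|^2}\,\big(\cos(k\cdot i)\,e+\sin(k\cdot i)\,e'\big),$$
with $e,e'$ orthonormal and orthogonal to $m$. Hence Proposition \ref{quadratic} and Theorem \ref{general} apply.

Let $\varsigma$ be the spectral measure of the stationary field $x_i-m$ under $\mu$, summed over the components. Then
\begin{equation}\label{spectral}
A(\mu)-A_0=\frac12\int\hat M\,d\varsigma,\qquad\int|(M(x-m))_0|^2d\mu=\int\hat M^2\,d\varsigma .
\end{equation}
So $\mu$ is minimizing if and only if it is carried by ground states.

\begin{proof}[End of the proof of Theorem \ref{main}]
Only the vanishing of the entropy remains. The operator $M_\La$ is injective, since $\hat M>0$ almost everywhere. For a ground state $x$, the vector $M_\La(x-m)_\La$ is supported near $\partial\La$. The restrictions of ground states to $\La$ therefore lie in an affine space of dimension $O(|\partial\La|)$. At most $(C/\eps)^{O(|\partial\La|)}$ of them can be $\eps$-separated in the uniform distance. So the compact invariant set of ground states has zero topological entropy, and $h(\mu)=0$ for every measure that it carries.
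\end{proof}

{\bf Collinear states.} The Hessian at a ground state is a compression of $M$, which gives the following inequality.

\begin{prop}\label{jensen}
Every minimizing measure satisfies $D(\mu)\geq(N-1)\int\log\hat M\,dk$. Equality holds if and only if $\mu$ is carried by collinear configurations.
\end{prop}

\begin{proof}
Let $P_i$ be the orthogonal projection onto $x_i^\perp$, and put $P=\bigoplus P_i$, $P'=1-P$. At a ground state, \eqref{hess} shows that $H''(x)=PMP$ on the range of $P$. Let $R=P'MP$. For $t>0$, Schur's formula gives, on the range of $P$,
$$P(M+t)^{-1}P=\big(H''(x)+t-R^*(P'MP'+t)^{-1}R\big)^{-1}.$$
Thus $Y_t=P(M+t)^{-1}P-(H''(x)+t)^{-1}$ is nonnegative, and it vanishes if and only if $R=0$. The diagonal blocks of $(M+t)^{-1}$ are scalar, so
$$\int\tr[Y_t]_{00}\,d\mu=(N-1)\int\frac{dk}{\hat M(k)+t}-\int\frac{d\NN_\mu(\zeta)}{\zeta+t}.$$
Integrate over $t\in(0,T)$ and let $T\to\infty$. The terms in $\log T$ cancel, because $\NN_\mu$ has mass $N-1$. As $\log\hat M$ is integrable, we get
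$$D(\mu)-(N-1)\int\log\hat M\,dk=\int_0^\infty\!\!\int\tr[Y_t]_{00}\,d\mu\,dt\geq0 .$$
A nonnegative operator with zero diagonal is zero. By invariance of $\mu$, equality therefore holds if and only if $R=0$ almost surely. This means that $(1-P_i)P_j=0$, that is $x_i=\pm x_j$, whenever $J_{i-j}\neq0$. Since the support of $J$ generates $\Z^n$, this is collinearity.
\end{proof}

Theorem \ref{collinear} follows from Theorem \ref{main} and Proposition \ref{jensen}.

\medskip
{\bf Periodic states.} Suppose that there is a sublattice $\Gamma\subset\Z^n$, of finite index $l$, such that $k\cdot\Gamma\subset2\pi\Z$ for every zero $k$ of $\hat M$. By \eqref{spectral}, minimizing measures are carried by $\Gamma$-periodic ground states. Such a state is given by unit vectors $y_a$, $a\in\Z^n/\Gamma$, with Gram matrix $g_{ac}=y_a\cdot y_c$. Let $D(y)$ be the value of $D$ on the uniform measure on its orbit. Then $D(\mu)=\int D(y)\,d\mu$. So the limit points of $(\mu_\beta)$ are carried by the minimizers of $D(y)$.

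Let $M(k)$ be the Floquet matrix of the scalar operator $M$, with entries $\sum_{j\equiv c-a}M_je^{\sqrt{-1}\,k\cdot j}$. It is positive definite for almost every $k$; put $G(k)=M(k)^{-1}$. The Floquet matrix of $H''$ is the compression of $M(k)\otimes I_N$ to $\bigoplus y_a^\perp$. By Jacobi's identity, its determinant is $\det M(k)^N$ times the determinant of the compression of $G(k)\otimes I_N$ to $\bigoplus\R y_a$. Hence
\begin{equation}\label{gram}
D(y)=N\int\log\hat M\,dk+\frac1l\int\log\det\big(g_{ac}\,G(k)_{ac}\big)_{a,c}\,dk .
\end{equation}

\begin{prop}\label{rank}
Suppose that no entry of $G$ vanishes identically. If $y$ minimizes $D$ and its spins span a space of dimension $r$, then $r(r+1)/2\leq l+1$. In particular, if $l\leq4$, every limit point of $(\mu_\beta)$ is carried by coplanar states.
\end{prop}

\begin{proof}
The entries of $G$ are rational trigonometric functions, so they are nonzero almost everywhere. Since $\log\det$ is strictly concave on positive definite matrices, \eqref{gram} is strictly concave in $g$.

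The span of the $y_a$ contains $m$: if $b\neq0$, averaging $M(x-m)=0$ over a period shows that $m$ is their mean. Suppose that $r(r+1)/2>l+1$. Then there is a nonzero symmetric operator $T$ on this span with
$$m\cdot Tm=0,\qquad y_a\cdot Ty_a=0\quad\text{for all }a .$$
We may assume $\|T\|<1$. The maps $(1\pm T)^{1/2}$ preserve the norms of $m$ and of the $y_a$. Choose orthogonal maps $O_\pm$ of $\R^N$ with $O_\pm(1\pm T)^{1/2}m=m$. Then $y_a^\pm=O_\pm(1\pm T)^{1/2}y_a$ defines two ground states. Their Gram matrices $(g_{ac}\pm y_a\cdot Ty_c)$ are distinct, and have mean $g$. One of them therefore has a smaller value of $D$ than $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangular}]
Here $\hat M(k)=|1+e^{\sqrt{-1}\,k_1}+e^{\sqrt{-1}\,k_2}|^2$, with zeros $\pm(\frac{2\pi}3,-\frac{2\pi}3)$. We take $\Gamma=\{i:i_1\equiv i_2\bmod3\}$, so that $l=3$. We have $m=b/9$, and the periodic ground states are the triples with $y_1+y_2+y_3=b/3$. Put $z=|b|/3\in(0,3)$. If $z=1$, Proposition \ref{jensen} shows that the minimizers of $D$ are the collinear triples, that is, the up-up-down states. Assume from now on that $z\neq1$.

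The matrix $G(k)$ is circulant. Write $G_0$ for its diagonal entries, and $G_1=G_{12}=G_{23}=G_{31}$. Since $G$ is positive definite, $|G_1|<G_0$. Also $G_1\not\equiv0$, because $M(0)$ has eigenvalues $9,0,0$, so that $M(k)$ is not scalar near $0$. By Proposition \ref{rank}, the minimizers are coplanar.

Let $\Pi=g_{12}g_{23}g_{31}$. Coplanarity means $\det g=0$, that is,
\begin{equation}\label{planar}
g_{12}^2+g_{23}^2+g_{31}^2=1+2\Pi .
\end{equation}
The determinant in \eqref{gram} is then
$$G_0^3-G_0|G_1|^2-2\Pi\,\big(G_0|G_1|^2-\operatorname{Re}G_1^3\big).$$
It is strictly decreasing in $\Pi$ for almost every $k$. So we must maximize $\Pi$ among coplanar triples with $g_{12}+g_{23}+g_{31}=\Sigma$, where $\Sigma=(z^2-3)/2$.

We claim that two of the three numbers $g_{12},g_{23},g_{31}$ coincide at a maximum. None of them is $-1$, since $z\neq1$. If one of them is $1$, the other two coincide. By \eqref{planar}, the three numbers are the roots of
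$$t^3-\Sigma t^2+\tfrac12(\Sigma^2-1)\,t-\Pi\,(t+1).$$
If they are distinct and lie in $(-1,1)$, this remains so when $\Pi$ is slightly increased. The new roots have sum $\Sigma$ and satisfy \eqref{planar}. They define a matrix $g$ with nonnegative principal minors, which is thus the Gram matrix of an admissible triple. This proves the claim.

Say $g_{12}=g_{31}=c$. Then \eqref{planar} reads $(1-g_{23})(1+g_{23}-2c^2)=0$, which leaves three candidates:

-- $g_{23}=1$ and $c=(z^2-5)/4$. This is the V state; it requires $z>1$, and $\Pi_V=c^2$.

-- $g_{23}=2c^2-1$ and $c=-(1+z)/2$. This is the Y state; it requires $z<1$, and $\Pi_Y=c^2(2c^2-1)$.

-- $g_{23}=2c^2-1$ and $c=(z-1)/2$, with $\Pi_*=c^2(2c^2-1)$.

\noindent
A direct computation gives
$$\Pi_Y-\Pi_*=z^3>0,\qquad\Pi_V-\Pi_*=\frac{(3-z)^3(1+z)}{16}>0 .$$
So the minimizers of $D$ are the states listed in the theorem.

Two ground states with the same Gram matrix differ by an orthogonal map fixing $b$. For coplanar states this map can be taken to be a rotation. Translations permute the three sublattices cyclically. Thus, for each $z\in(0,3)$, the minimizers form one orbit of the compact group $SO(2)\times\Z^2/\Gamma$.

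Finally we use the Mermin--Wagner theorem in the form of \cite{DS}, \cite[Chapter 9]{Ge}: on $\Z^2$, if a smooth interaction of finite range is invariant under a smooth, volume preserving action of a compact connected Lie group on the spins, then so is every Gibbs measure. Every limit point of $(\mu_\beta)$ is therefore invariant under rotations about $b$, as well as under translations. It must be the uniform measure on the orbit, and $\mu_\beta$ converges.
\end{proof}

\end{document}
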